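\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\F{{\mathcal F}}
\def\eps{\varepsilon}
\def\var{{\rm var}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\title{Uniqueness in law and the strong Feller property for heat equations driven by multiplicative stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Mathematics Subject Classification (2020):} 60H15, 60G52, 60J35, 37A25.

\smallskip
\noindent{\bf Key words:} stable space-time white noise, H\"older coefficients, uniqueness in law, strong Feller property, exponential ergodicity.

\smallskip
\noindent{\bf Abstract:} We study the stochastic heat equation on a cube of $\R^d$ with multiplicative $\alpha$-stable space-time white noise, for all $\alpha\in(0,2)$ with $\alpha<1+2/d$. The coefficients are bounded and H\"older continuous, and the noise coefficient is bounded away from zero. We prove existence and uniqueness in law. Every H\"older exponent is allowed if $\alpha\ge1$ or if there is no drift. Otherwise the exponent must exceed an explicit value, and an example shows that this value cannot be lowered. The solution is a strong Feller Markov process and is exponentially ergodic in total variation.

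\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{spde}
\left\{\begin{aligned}
dX(t,y)&=\big(\Delta X(t,y)+b(X(t,y))\big)\,dt+\sigma(X(t-,y))\,dZ(t,y),\quad y\in D,\\
X(t,y)&=0,\quad y\in\partial D,\qquad X(0,\cdot)=x,
\end{aligned}\right.
\end{equation}
where $D=(0,\pi)^d$ and $Z$ is an $\alpha$-stable space-time white noise, symmetric or not. We take $\alpha\in(0,2)$ with $\alpha<1+2/d$. Without the last inequality even the linear equation has no function-valued solution.

Our main result is that \eqref{spde} has a solution which is unique in law (Theorem \ref{unique}). We also prove the strong Feller property (Theorem \ref{feller}) and exponential ergodicity in total variation (Theorem \ref{mixing}). These results hold when $b$ and $\sigma$ are bounded and H\"older continuous of order $\beta$, $\inf\sigma>0$, and
\begin{equation}\label{cond}
\alpha\ge1,\quad\mbox{or}\quad b\equiv0,\quad\mbox{or}\quad \beta>\frac{1-\alpha}{\kappa},\qquad\mbox{where}\quad \kappa=1-\frac{\alpha d}{d+2}.
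\end{equation}
In the first two cases $\beta>0$ is arbitrary. Lipschitz coefficients are always admitted. Uniqueness can fail when $\beta<(1-\alpha)/\kappa$ (Theorem \ref{sharp}).

Priola and Zabczyk \cite{PZ} established the Markov property, irreducibility and, for $\alpha>1$, the strong Feller property for semilinear equations with a bounded Lipschitz drift. Their noise is additive and has independent stable Fourier modes. They named multiplicative L\'evy noise as the case to be treated next. We take up that problem for noise which is independently scattered in space, the usual setting for a pointwise product $\sigma(X)\,dZ$. Later work on smoothing and mixing includes \cite{PSXZ,Zh} for additive noise and \cite{WXZ} for multiplicative subordinated Brownian motion. We know of no earlier proof of the strong Feller property for \eqref{spde}, even with a nonconstant Lipschitz $\sigma$.

For Lipschitz coefficients, heat equations with L\'evy white noise were solved in \cite{SLB,Ba,Ch}. The non-Lipschitz uniqueness results known to us need one-sided noise and a special structure. Either $\sigma$ is a power and one uses duality \cite{My,Ma}, or $\sigma$ is monotone and its H\"older exponent is large enough \cite{YZ}.

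With Gaussian white noise and $d=1$, pathwise uniqueness holds for $\beta>3/4$ \cite{MP}. Below $3/4$, uniqueness can fail for degenerate $\sigma$ \cite{MMP}. Han \cite{Han} has recently obtained uniqueness in law for nondegenerate $\sigma$ of any H\"older order. Theorem \ref{unique} is the counterpart of that result for jump noise. Neither contains the other, and we do not use \cite{Han}. The Gaussian strong Feller theorem for Lipschitz coefficients goes back to \cite{PeZ95}. For stable equations in finite dimensions see \cite{BC,KRS}.

The classical proof of uniqueness in law \cite{SV} freezes the coefficients and treats the error as a perturbation. This is hard to carry out for \eqref{spde}. Each jump creates a singularity of $X$, the jumps are dense in space-time, and the errors made at different points of $D$ add up. Girsanov's theorem is not available either.

We proceed differently. We take out of the equation a small independent part of the noise, concentrated near one point $y_0$ and acting for a short time. We let the coefficients see only the solution without this part, and then add it back. The added part smooths the law in the direction $\delta_{y_0}$. The error it causes in the coefficients is small and localized, however rough the solution may be. This gives an a priori estimate for the Kolmogorov equation which closes for every $\beta>0$.

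Some ingredients are borrowed. Playing a smoothing estimate against an approximation error, through differences of high order, is the method used for densities in \cite{FP,DF,DR}. Differentiation with respect to jump sizes is due to Bismut \cite{Bi}. The iteration on shrinking time intervals in Theorem \ref{shift} is in the spirit of Lebeau and Robbiano \cite{LR}. The mild Kolmogorov equation is the tool used in \cite{PZ}. The counterexample is a spatial version of the Peano phenomenon found for stable processes in \cite{TTW}.

Section 2 fixes the setting. Section 3 concerns linear stable convolutions, and its main result is the smoothness of their laws under shifts (Theorem \ref{shift}). In Section 4 we estimate the solutions of truncated Kolmogorov equations, uniformly in the truncation (Theorem \ref{apriori}). Section 5 contains the results on \eqref{spde}.

\section{Preliminaries}

Let $A$ be the Dirichlet Laplacian in $D$, with orthonormal eigenfunctions $e_n$ (products of sines) and eigenvalues $-\lambda_n\le-1$. Fix $k>d/2$. The state space $H$ consists of the series $v=\sum v_ne_n$ with
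$$\|v\|^2=\sum\lambda_n^{-k}v_n^2<\infty.$$
We write $\|\cdot\|_0$ for the supremum norm and $B_b(H)$ for the bounded Borel functions. The total variation norm is $\|\cdot\|_\var$, so two probability measures are at distance at most $2$.

Finite measures on $D$ belong to $H$, with $\|v\|\le C\|v\|_\var$, and $y\mapsto\delta_y$ is uniformly continuous from $D$ to $H$. Hence each $h\in L^1(D)$ is a limit in $H$ of finite combinations of Dirac masses of total variation at most $\|h\|_{L^1}$. For $t>0$ the operator $S(t)=e^{tA}$ is compact on $H$, has norm at most $e^{-t}$, and satisfies $\|S(t)v\|_{L^1}\le Ct^{-k/2}\|v\|$.

For $v\in H$ and $y\in D$ put $v(y)=\lim_j(S(1/j)v)(y)$ if the limit exists in $\R$, and $v(y)=0$ otherwise. This is a Borel function of $(v,y)$. It agrees a.e.\ with $v$ when $v\in L^1(D)$.

By the method of images, the kernel $G_t$ of $S(t)$ satisfies, for $t$ in a bounded interval,
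\begin{equation}\label{kernel}
G_t(y,y')+t^{1/2}|\nabla_{y'}G_t(y,y')|+t\,|\partial_tG_t(y,y')|\le Ct^{-d/2}e^{-c|y-y'|^2/t}.
\end{equation}
Let $s\in(0,1]$, and let either $w\equiv1$ or $w(y)=\exp(-|y-y_0|/\sqrt s)$. Since $w(y')\le w(y)e^{|y-y'|/\sqrt s}$, we get
\begin{equation}\label{weighted}
\int_0^s\!\int_DG_r(y,y')^a\,w(y')\,dy'dr\le C_a\,s^{1+d/2-ad/2}\,w(y),\qquad 0<a<1+2/d.
\end{equation}

The L\'evy measure of the noise is
$$\nu(dz)=(c_+1_{z>0}+c_-1_{z<0})|z|^{-1-\alpha}dz,\qquad c_\pm\ge0,\quad c_++c_->0,$$
with $c_+=c_-$ if $\alpha=1$. Put $\chi=0$ if $\alpha<1$, $\chi=1$ if $\alpha>1$, and $\chi(z)=1_{|z|\le1}$ if $\alpha=1$. We say that an integer-valued random measure $\mu$ on $(0,\infty)\times D\times\R$ has {\it intensity} $m$ if its compensator is $\hat\mu=m_r(y,dz)\,dy\,dr$. Given an $(\F_t)$-Poisson measure $N$ with intensity $\nu$, the noise is
$$Z(dr,dy)=\int_\R z\,(N-\chi(z)\hat N)(dr,dy,dz).$$

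We denote by
$$\Sigma_t[\mu],\qquad \tilde I_t[\mu],\qquad I_t[\mu]$$
the integrals of $zS(t-r)\delta_y$ over $(0,t]\times D\times\R$ against $\mu$, $\mu-\hat\mu$ and $\mu-\chi\hat\mu$ respectively. In all cases below these are convolutions of a contraction semigroup with $H$-valued semimartingales. They therefore have c\`adl\`ag versions in $H$ (see \cite[Chapter 9]{PeZ}), which we always use. Fix exponents
$$0<q<\min(\alpha,1),\qquad \max(\alpha,1)<p<\min(2,1+2/d).$$

\begin{lemma}\label{moments}
Let $\mu$ have intensity $m$.

(i) If $\int|z|^pm_r(y,dz)\le\rho(y)$ for a bounded deterministic $\rho$, then $\tilde I_t[\mu]\in L^p(D)$ a.s.\ and
$$\E|\tilde I_t[\mu](y)|^p\le C\int_0^t\!\int_DG_r(y,y')^p\rho(y')\,dy'dr.$$

(ii) Suppose that $\int(|z|^p\wedge|z|^q)\,m_r(y,dz)\le L$, and let $f$ be a predictable field with $|f|\le L$. Then
$$Y_t=\tilde I_t[1_{|z|\le1}\mu]+\Sigma_t[1_{|z|>1}\mu]+\int_0^tS(t-r)f_r\,dr$$
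belongs to $L^1(D)$ a.s.\ for each $t$, and $\E\|Y_t\|^q\le C_L\,t^{q/2}$ for $t\le1$.
\end{lemma}

\begin{proof}
For (i), apply the Burkholder inequality at each $y$ and use $p/2\le1$. The stochastic Fubini theorem identifies the resulting field with the $H$-valued integral.

In (ii), the first term is in $L^p(D)$ by (i), and its second moment in $H$ is at most $Ct$. The second term is a finite sum of heat kernels, and its $q$-th moment in $H$ is at most $Ct$ because $q<1$. The third term is a function bounded by $Lt$.
\end{proof}

Part (ii) applies to $I_t[\mu]$ whenever $m\le C\nu$.

A {\it weak solution} of \eqref{spde} consists of a stochastic basis, an $(\F_t)$-Poisson measure $N$ as above, and an adapted c\`adl\`ag $H$-valued process $X$ such that
\begin{equation}\label{mild}
X_t=S(t)X_0+\int_0^tS(t-r)b(X_r)\,dr+\int_0^t\!\int_DS(t-r)\delta_y\,\sigma(X_{r-}(y))\,Z(dr,dy).
\end{equation}
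By Lemma \ref{moments}, $X_t\in L^1(D)$ a.s.\ for $t>0$. So \eqref{mild} is the usual mild formulation, and our convention about $v(y)$ does not affect it.

\begin{hypothesis}\label{hyp}
The functions $b,\sigma:\R\to\R$ are bounded and H\"older continuous of order $\beta\in(0,1]$, $\inf\sigma>0$, and \eqref{cond} holds.
\end{hypothesis}

Multiplying $Z$ by a constant, we may and do assume that $\sigma\ge1$. We set
$$\vartheta=\frac{1+d/2}{\alpha},\qquad \theta_1=\alpha+\kappa\beta,\qquad
\theta_0=\begin{cases}\alpha&\mbox{if }b\equiv0,\\ \max(\alpha,1)&\mbox{otherwise.}\end{cases}$$
Then \eqref{cond} says exactly that $\theta_1>\theta_0$. Constants $c,C$ may depend on the data of the equation and on the auxiliary exponents. They never depend on initial conditions, or on the parameters $s$, $y_0$, $\eps$ used below.

\section{Linear stable convolutions}

\subsection{A localized part of the noise}

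Choose $\varrho\in C_c^\infty(\R\setminus\{0\})$ with $\varrho\ge0$ and $\int_{\pm\xi>0}|\xi|^\alpha\varrho(\xi)\,d\xi=c_\pm$. Take it even if $c_+=c_-$. Then $\nu$ is the image of the measure $\ell^{-1-\alpha}d\ell\,\varrho(\xi)d\xi$ on $(0,\infty)\times\R$ under $(\ell,\xi)\mapsto\ell\xi$. Let $\nu^\zeta\le\nu$ be the image of its restriction to $\{\ell\le\zeta\}$.

Fix $y_0\in D$ and $s\in(0,1]$, and put
$$\zeta=s^\vartheta,\qquad w(y)=e^{-|y-y_0|/\sqrt s}.$$
Here $\zeta$ is the typical size of the largest jump in a parabolic box of duration $s$. Note that
\begin{equation}\label{scales}
s^{1+d/2}=\zeta^\alpha,\qquad \zeta s^{-d/2}=\zeta^\kappa.
\end{equation}
Let $\mu^{\rm loc}$ be a Poisson measure with intensity $w(y)\nu^\zeta(dz)$, and let $\eta_t=I_t[\mu^{\rm loc}]$.

\begin{lemma}\label{local}
For $n\ge1$ and $|z|\le n\zeta$,
$$\E\int_0^s\!\int_D|\eta_r(y)+zG_r(y,y_0)|^\beta\,dy\,dr\le C_n\,\zeta^{\theta_1}.$$
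\end{lemma}

\begin{proof}
We have $\int|z'|^p\nu^\zeta(dz')=C\zeta^{p-\alpha}$. By Lemma \ref{moments}, \eqref{weighted} and \eqref{scales},
$$\E|\tilde I_r[\mu^{\rm loc}](y)|^p\le C\zeta^{\kappa p}w(y),\qquad r\le s.$$
If $\alpha\ge1$, then $\eta=\tilde I[\mu^{\rm loc}]$. If $\alpha<1$, the two differ by at most $C\zeta^{1-\alpha}s\,w(y)=C\zeta^\kappa w(y)$. In both cases Jensen's inequality gives $\E|\eta_r(y)|^\beta\le C\zeta^{\kappa\beta}w(y)^{\beta/p}$. The integral of this bound over $(0,s)\times D$ is at most $Cs^{1+d/2}\zeta^{\kappa\beta}=C\zeta^{\theta_1}$.

Finally, by \eqref{weighted},
$$\int_0^s\!\int_D|zG_r(y,y_0)|^\beta dy\,dr\le C|z|^\beta s^{1+d/2-\beta d/2}\le C_n\zeta^{\theta_1}.\qedhere$$
\end{proof}

\subsection{Smoothness of shifts}

For a function $g$ on $\R$, let $\Delta_zg(a)=g(a+z)-g(a)$, and let $\Delta_z^n$ be the $n$-th power of this operator.

\begin{theorem}\label{shift}
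Let $\Phi\in B_b(H)$ and $F(z)=\E\,\Phi(\eta_s+zS(s)\delta_{y_0})$. For every $n\ge1$,
$$|\Delta_z^nF(0)|\le C_n\,(|z|/\zeta)^n\,\|\Phi\|_0,\qquad z\in\R.$$
\end{theorem}

\begin{proof}
We realize $\mu^{\rm loc}$ by a Poisson family of atoms $(r,y,\ell,\xi)$, the jump size being $\ell\xi$. Given all the triples $(r,y,\ell)$, the marks $\xi$ are independent, with density $\varrho_1=\varrho/\int\varrho$. We will produce the shift $S(s)\delta_{y_0}$ by changing some of the marks.

\step{I Step. An expansion of the shift.}
Let $\tau_j=2^{-j}s$ and $t_j=s-\tau_j$ for $j\ge1$. Let $c_0\in(0,1)$ be a constant to be fixed. At stage $j$, divide $D$ into congruent cubes $Q$ with side between $c_0\sqrt{\tau_j}/2$ and $c_0\sqrt{\tau_j}$. In each cell $(t_j-c_0\tau_j,t_j]\times Q$, select the atom $(r_Q,y_Q,\ell_Q,\xi_Q)$ with the largest $\ell$. All cells, of all stages, are disjoint.

Put $g_1=G_{s/2}(\cdot,y_0)$. Define recursively, summing over the cubes of stage $j$,
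$$a_Q=\int_Qg_j(y')\,dy',\qquad g_{j+1}=S(\tau_{j+1})g_j-\sum_Qa_Q\,S(t_{j+1}-r_Q)\delta_{y_Q}.$$
By induction,
\begin{equation}\label{expansion}
S(s)\delta_{y_0}=h_i+S(s-t_i)g_i,\qquad h_i=\sum_{j<i}\sum_Qa_Q\,S(s-r_Q)\delta_{y_Q}.
\end{equation}
We can write
$$g_{j+1}(y)=\sum_Q\int_Qg_j(y')\big[G_{\tau_{j+1}}(y,y')-G_{t_{j+1}-r_Q}(y,y_Q)\big]dy'.$$
The two times differ by at most $c_0\tau_j$, and $|y'-y_Q|\le c_0\sqrt{d\tau_j}$. By \eqref{kernel}, the bracket is bounded by $Cc_0\tau_j^{-d/2}e^{-c|y-y'|^2/\tau_j}$, with $C$ and $c$ independent of $c_0$.

For the norm $\|g\|_*=\sup|g|\,w^{-1-1/\alpha}$ it follows that $\|g_{j+1}\|_*\le C_1c_0\|g_j\|_*$. Also $\|g_1\|_*\le Cs^{-d/2}$. Fix $c_0$ so that $C_1c_0\le2^{-1-\vartheta}$. We obtain the deterministic bound
\begin{equation}\label{decay}
|g_j(y)|\le C\,2^{-j(1+\vartheta)}s^{-d/2}\,w(y)^{1+1/\alpha}.
\end{equation}
In particular $h_i\to S(s)\delta_{y_0}$ in $H$.

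\step{II Step. The cost of the expansion.}
On each cube $Q$ the function $w$ is comparable to a constant $w_Q$. At stage $j$, the variable $\ell_Q^{-\alpha}-\zeta^{-\alpha}$ is exponentially distributed, with parameter at least
$$c\,\tau_j^{1+d/2}w_Q=c\,2^{-j\alpha\vartheta}\zeta^\alpha w_Q.$$
Hence $\|1/\ell_Q\|_{L^n(\Omega)}\le C_n\zeta^{-1}2^{j\vartheta}w_Q^{-1/\alpha}$. Put $\Lambda=\sum_j\sum_Q|a_Q|/\ell_Q$. By \eqref{decay},
\begin{equation}\label{cost}
\|\Lambda\|_{L^n(\Omega)}\le C_n\zeta^{-1}\sum_{j\ge1}2^{-j}s^{-d/2}\int_Dw(y)\,dy\le C_n\zeta^{-1}.
\end{equation}

\step{III Step. Differentiation.}
Fix $i$. Condition on all the triples $(r,y,\ell)$, and on all marks except the finitely many $\xi_Q$ selected at stages $j<i$. The selection, the numbers $a_Q$ and the vector $h_i$ depend only on the triples. So the remaining marks are still independent with density $\varrho_1$.

Adding $zh_i$ to $\eta_s$ amounts to replacing each $\xi_Q$ by $\xi_Q+za_Q/\ell_Q$. The conditional expectation of $\Phi(\eta_s+zh_i)$ therefore has the form
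$$\int\Psi(\xi)\prod_Q\varrho_1(\xi_Q-za_Q/\ell_Q)\,d\xi,\qquad |\Psi|\le\|\Phi\|_0,$$
where $\Psi$ does not depend on $z$. Differentiate $n$ times by the Leibniz rule. In each term at most $n$ factors are differentiated, and the other factors have integral $1$. So the $n$-th derivative is bounded by $C_n\Lambda^n\|\Phi\|_0$.

By \eqref{cost}, the assertion holds with $h_i$ in place of $S(s)\delta_{y_0}$. For continuous $\Phi$ we let $i\to\infty$. The result is a bound on the total variation of a signed measure on $H$, so it extends to all $\Phi\in B_b(H)$.
\end{proof}

\subsection{The Ornstein--Uhlenbeck semigroup}

Let $\mu^0$ be a Poisson measure with intensity $\nu$. Set
$$U_t=I_t[\mu^0],\qquad R_t\varphi(x)=\E\,\varphi(S(t)x+U_t).$$
Let $\mathcal C$ be the closed convex cone in $H$ generated by the vectors $z\delta_y$ with $y\in D$ and $z\in{\rm supp}\,\nu$. Then $\mathcal C-\mathcal C$ is dense in $H$, and $\mathcal C=H$ if $c_+c_->0$.

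\begin{proposition}\label{ou}
(i) For $\varphi\in B_b(H)$, $x,h\in H$ and $t\in(0,1]$,
$$|R_t\varphi(x+h)-R_t\varphi(x)|\le Ct^{-\vartheta-k/2}\|h\|\,\|\varphi\|_0.$$

(ii) For $t>0$, the support of the law of $U_t$ is invariant under addition of elements of $\mathcal C$.
\end{proposition}

\begin{proof}
(i) Let $s=t/2$. For every $y_0$, the variable $U_s$ is in law the sum of $\eta_s$ and an independent variable. By Theorem \ref{shift} with $n=1$, translation by $zS(s)\delta_{y_0}$ changes the law of $U_s$ by at most $C|z|/\zeta$ in total variation.

By the triangle inequality and lower semicontinuity of the total variation, translation by $S(s)h'$ changes it by at most $C\|h'\|_{L^1}/\zeta$, for any $h'\in L^1(D)$. The same holds for $U_t$, which is in law the sum of $U_s$ and an independent variable. Now take $h'=S(s)h$.

(ii) Let $O$ be open with $\P(U_t\in O)=0$. By the Mecke formula \cite[Theorem 4.1]{LP},
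$$\P(U_t+zS(t-r)\delta_y\in O)=0$$
for $dr\,dy\,\nu(dz)$-almost all $(r,y,z)$ with $r\le t$. This probability is lower semicontinuous in $(r,y,z)$. So it also vanishes for $r=t$, $y\in D$ and $z\in{\rm supp}\,\nu$. Thus the support is invariant under adding $z\delta_y$. Since it is closed, the claim follows.
\end{proof}

\section{The Kolmogorov equation}

Throughout this section we assume Hypothesis \ref{hyp}.

\subsection{Truncation}

The jumps of a solution have intensity $\sigma(X)^\alpha\nu=\nu+(\sigma(X)^\alpha-1)\nu$. We keep the first part, and replace the second part and the drift by jumps of finite intensity.

For $\eps\in(0,1]$ let $\nu_\eps$ be the restriction of $\nu$ to $\{|z|>\eps\}$. If $\alpha>1$, we add to it one atom, at $\eps$ or at $-\eps$, so that $\int z\,\nu_\eps(dz)=0$. The mass of this atom is at most $C\eps^{-\alpha}$. For $\rho\in(0,1]$ and $\theta>\alpha$ we then have, uniformly in $\eps$,
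\begin{equation}\label{nue}
\begin{gathered}
\nu_\eps(|z|>\rho)\le C\rho^{-\alpha},\qquad
\int_{|z|\le\rho}|z|^\theta\nu_\eps(dz)\le C_\theta\rho^{\theta-\alpha},\\
\Big|\int_{|z|\le\rho}z\,\nu_\eps(dz)\Big|\le C\rho^{1-\alpha}.
\end{gathered}
\end{equation}
The last bound uses symmetry if $\alpha=1$ and the vanishing mean if $\alpha>1$. For $a\in\R$ define
$$J_\eps(a,\cdot)=(\sigma(a)^\alpha-1)\,\nu_\eps+\eps^{-1}\big(b^+(a)\,\delta_\eps+b^-(a)\,\delta_{-\eps}\big).$$
These measures are dominated by a single finite measure $\bar J_\eps$. Hence
$$\mathcal B_\eps\psi(v)=\int_D\int_\R\big(\psi(v+z\delta_y)-\psi(v)\big)\,J_\eps(v(y),dz)\,dy$$
is a bounded operator on $B_b(H)$. For $\varphi\in B_b(H)$, Picard iteration gives a unique Borel solution $V=V_\eps$, bounded on bounded time intervals, of
\begin{equation}\label{kolm}
V(t)=R_t\varphi+\int_0^tR_{t-r}\,\mathcal B_\eps V(r)\,dr.
\end{equation}

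\subsection{A comparison formula}

We call a process $Y$ {\it admissible with intensity $m$} if
$$Y_t=S(t)Y_0+I_t[\mu^0]+\Sigma_t[\mu^1],$$
where:
\begin{itemize}
\item $Y_0$ is $\F_0$-measurable;
\item $\mu^0$ is an $(\F_t)$-Poisson measure with intensity $\nu$;
\item $\mu^1$ has intensity $m$, and $m_r(y,\R)$ is bounded by a constant;
\item $\mu^0+\mu^1$ has at most one atom at each time.
\end{itemize}
The intensity $m$ may depend on the past in an arbitrary way.

\begin{lemma}\label{compare}
If $Y$ is admissible with intensity $m$, then for $0\le s\le t$
\begin{align*}
&\E V(t-s,Y_s)-\E V(t,Y_0)\\
&\ =\E\int_0^s\!\int_D\!\int_\R\big(V(t-r,Y_r+z\delta_y)-V(t-r,Y_r)\big)\big(m_r(y,dz)-J_\eps(Y_r(y),dz)\big)\,dy\,dr.
\end{align*}
\end{lemma}

\begin{proof}
Write $\Gamma_r\psi=\int_D\int_\R(\psi(Y_r+z\delta_y)-\psi(Y_r))\,m_r(y,dz)\,dy$. We first show that, for $\psi\in B_b(H)$,
\begin{equation}\label{dynkin}
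\E\psi(Y_s)=\E R_s\psi(Y_0)+\E\int_0^s\Gamma_rR_{s-r}\psi\,dr.
\end{equation}
Let $(T_j,y_j,z_j)$ be the successive atoms of $\mu^1$. Let $Y^{(j)}$ be defined like $Y$, but with only the first $j$ of these atoms. Then
$$\psi(Y_s)-\psi(Y_s^{(0)})=\sum_{j\ge1}1_{T_j\le s}\big(\psi(Y^{(j)}_s)-\psi(Y^{(j-1)}_s)\big),$$
and the number of nonzero terms is integrable. By the strong Markov property of $\mu^0$, the conditional expectation of the $j$-th term given $\F_{T_j}$ is
$$1_{T_j\le s}\big(R_{s-T_j}\psi(Y_{T_j-}+z_j\delta_{y_j})-R_{s-T_j}\psi(Y_{T_j-})\big).$$
The compensation formula gives \eqref{dynkin}.

Now apply \eqref{dynkin} to $V(t-s)$ at time $s$, and to $\mathcal B_\eps V(t-r')$ at time $r'$. Integrate the second identity over $r'\in(0,s)$ and add it to the first. By \eqref{kolm},
$$V(t-r)=R_{s-r}V(t-s)+\int_r^sR_{r'-r}\mathcal B_\eps V(t-r')\,dr',\qquad r\le s.$$
So the sum reads
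$$\E V(t-s,Y_s)+\E\int_0^s\mathcal B_\eps V(t-r,Y_r)\,dr=\E V(t,Y_0)+\E\int_0^s\Gamma_rV(t-r)\,dr,$$
which is the assertion.
\end{proof}

We will use the following {\it thinning construction}. Let $\Pi$ be a Poisson measure with intensity $\bar J_\eps$, whose atoms carry independent uniform marks. Let $Y$ be the sum of a given c\`adl\`ag process, independent of $\Pi$, and of $\Sigma[\mu^1]$. An atom $(r,y,z)$ of $\Pi$ is put into $\mu^1$ when its mark is below the density of $J_\eps(Y_{r-}(y),\cdot)$ with respect to $\bar J_\eps$ at $z$. As $\Pi$ has finitely many atoms in bounded time, this defines $Y$ recursively. The intensity of $\mu^1$ is $J_\eps(Y_{r-}(y),\cdot)$.

Taking $S(t)x+U_t$ as the given process, we obtain an admissible process $X^{\eps,x}$. For it the right-hand side in Lemma \ref{compare} vanishes. Thus
\begin{equation}\label{repr}
V_\eps(t,x)=\E\,\varphi(X_t^{\eps,x}),\qquad \|V_\eps(t)\|_0\le\|\varphi\|_0.
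\end{equation}
By \eqref{nue}, Lemma \ref{moments}(ii) applies to $\Sigma[\mu^1]$ uniformly in $\eps$. It also applies conditionally on $\mu^0$, because $\Pi$ is independent of $\mu^0$. Therefore
\begin{equation}\label{extra}
\E\big[\|X^{\eps,x}_t-S(t)x-U_t\|^q\,\big|\,\mu^0\big]\le Ct^{q/2},\qquad t\le1.
\end{equation}

\subsection{A priori estimates}

For a bounded Borel function $g$ on $\R$ put
$$\mathcal Kg=\Big|\int(g(z)-g(0))\,\nu_\eps(dz)\Big|+1_{b\not\equiv0}\ \eps^{-1}\max_\pm|g(\pm\eps)-g(0)|.$$
Let $K(t)$ be the supremum of $\mathcal Kg$ over the functions $g(z)=V(t,v+z\delta_y)$, with $v\in H$ and $y\in D$. The functions $\sigma^\alpha$ and $b^\pm$ are bounded and $\beta$-H\"older. Hence $\|\mathcal B_\eps V(t)\|_0\le CK(t)$, and for $a,a'\in\R$
\begin{equation}\label{holder}
\Big|\int\big(V(t,v+z\delta_y)-V(t,v)\big)\big(J_\eps(a,dz)-J_\eps(a',dz)\big)\Big|\le C|a-a'|^\beta K(t).
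\end{equation}

Fix $\theta\in(\theta_0,\min(\theta_1,2))$ with $\theta\ne1$, and take $\theta>1$ if $\theta_1>1$. Fix also an integer $n\ge2$ with $n(1-\theta/\theta_1)\ge\theta$.

\begin{lemma}\label{marchaud}
Suppose that $|g|\le1$ and $|\Delta_z^ng(a)|\le L|z|^\theta$ for all $a,z\in\R$. Then
$$\mathcal Kg\le C\big(L\rho^{\theta-\theta_0}+\rho^{-\theta_0}\big),\qquad \rho\in(0,1].$$
If $\theta>1$, then also $\|g'\|_0\le C(L+1)$.
\end{lemma}

\begin{proof}
Let $\omega_j(z)=\|\Delta_z^jg\|_0$. Since $(T+1)^j-2^j$ is divisible by $T-1$, we have $\omega_j(z)\le2^{-j}\omega_j(2z)+C\omega_{j+1}(z)$. Iterating, and using that $g$ is bounded, we get Marchaud's inequality
$$\omega_j(z)\le C\sum_{i\ge0}2^{-ij}\omega_{j+1}(2^iz).$$
It follows that $\omega_j(z)\le CL|z|^\theta$ for all integers $j$ with $\theta<j\le n$, and that $g$ is continuous.

If $\theta<1$, then $b\equiv0$ and $|g(z)-g(0)|\le CL|z|^\theta$. Split the integral at $|z|=\rho$ and use \eqref{nue}.

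If $\theta>1$, the bound on $\omega_2$ implies that $g\in C^1$ and that $g'$ is $(\theta-1)$-H\"older with constant $CL$ (see \cite[Chapter 2, \S9]{DL}). Hence
$$|g(z)-g(0)-g'(0)z|\le CL|z|^\theta,\qquad \|g'\|_0\le CL\rho^{\theta-1}+2\rho^{-1}.$$
By \eqref{nue}, the first term of $\mathcal Kg$ is at most $C(L\rho^{\theta-\alpha}+\rho^{-\alpha})$. The second term is at most $\|g'\|_0$, and it is present only when $\theta_0\ge1$.
\end{proof}

The next estimate is the heart of the paper.

\begin{theorem}\label{apriori}
Let $\gamma=\vartheta\theta_1$. For all $\eps,t\in(0,1]$ and $\varphi\in B_b(H)$,
$$K(t)\le Ct^{-\gamma}\|\varphi\|_0.$$
If $\theta_1>1$, then also $|V_\eps(t,v+z\delta_y)-V_\eps(t,v)|\le Ct^{-\gamma}|z|\,\|\varphi\|_0$ for all $v,y,z$.
\end{theorem}

\begin{proof}
Let $\|\varphi\|_0\le1$ and $M=\sup_{t\le1}t^\gamma K(t)$. Since $\nu_\eps$ is finite, $M<\infty$. We must bound $M$ independently of $\eps$. Fix $t\le1$, $v\in H$ and $y_0\in D$, and put $g(z)=V(t,v+z\delta_{y_0})$.

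\step{I Step. Removing the localized noise.}
Let $0<s\le t/2$ and $\zeta=s^\vartheta$. Write $\mu^0=\mu^{\rm loc}+\mu^{\rm out}$, where the two terms are independent Poisson measures with intensities $w\nu^\zeta$ and $\nu-w\nu^\zeta$. Take $\Pi$ independent of both. The thinning construction gives a process
$$W_r=S(r)v+I_r[\mu^{\rm out}]+\Sigma_r[\mu^1],$$
in which $\mu^1$ has intensity $J_\eps(W_{r-}(y),\cdot)$. This process is independent of $\eta=I[\mu^{\rm loc}]$. For each $z$, the process
$$Y^z_r=W_r+\eta_r+zS(r)\delta_{y_0}$$
is admissible with intensity $J_\eps(W_{r-}(y),\cdot)$, and it starts from $v+z\delta_{y_0}$.

Put $F(z)=\E V(t-s,Y_s^z)$. For a.e.\ $r$, all three terms of $Y_r^z$ are in $L^1(D)$ and $W_{r-}=W_r$. Therefore Lemma \ref{compare}, \eqref{holder} and Lemma \ref{local} give, for $|z|\le n\zeta$,
\begin{equation}\label{error}
\begin{aligned}
|F(z)-g(z)|&\le CMt^{-\gamma}\,\E\int_0^s\!\int_D|\eta_r(y)+zG_r(y,y_0)|^\beta dy\,dr\\
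&\le CMt^{-\gamma}\zeta^{\theta_1}.
\end{aligned}
\end{equation}

\step{II Step. Differences of order $n$.}
Condition on $W_s$ and apply Theorem \ref{shift} to $\Phi=V(t-s,W_s+\cdot)$. This gives $|\Delta_z^nF(0)|\le C(|z|/\zeta)^n$. Together with \eqref{error},
$$|\Delta_z^ng(0)|\le C(|z|/\zeta)^n+CMt^{-\gamma}\zeta^{\theta_1},\qquad |z|\le\zeta.$$

Suppose that $0<|z|^\theta\le(t/2)^\gamma$, and choose $\zeta=|z|^{\theta/\theta_1}$. Then $|z|\le\zeta$ and $s=\zeta^{1/\vartheta}\le t/2$. By the choice of $n$,
$$|\Delta_z^ng(0)|\le C(1+M)\,t^{-\gamma}|z|^\theta.$$
For larger $|z|$ the same bound follows from $|g|\le1$. As $v$ is arbitrary, it holds at every point $a\in\R$ in place of $0$.

\step{III Step. Closing the estimate.}
Apply Lemma \ref{marchaud} with $L=C(1+M)t^{-\gamma}$. Taking suprema over $v$, $y_0$ and $t$, we find
$$M\le C_2(1+M)\rho^{\theta-\theta_0}+C_2\rho^{-\theta_0},\qquad \rho\in(0,1].$$
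Choose $\rho$ with $C_2\rho^{\theta-\theta_0}\le1/2$. Then $M\le C$. The last assertion of the theorem follows from the bound on $g'$ in Lemma \ref{marchaud}.
\end{proof}

\section{The nonlinear equation}

\subsection{Existence, uniqueness and the Markov property}

\begin{theorem}\label{unique}
Assume Hypothesis \ref{hyp}. For every $x\in H$, equation \eqref{spde} has a weak solution with $X_0=x$. There is a Markov transition function $P_t$ on $H$ such that every weak solution satisfies
$$\P(X_{t_0+t}\in\cdot\,|\,\F_{t_0})=P_t(X_{t_0},\cdot),\qquad t_0,t\ge0.$$
In particular, the law of $X$ is determined by the law of $X_0$.
\end{theorem}

\begin{proof}
\step{I Step. Existence.}
This is a compactness argument, which uses only boundedness and continuity of the coefficients. Let $X^j$ solve \eqref{mild} with $X^j_0=x$ and with the arguments of $b$ and $\sigma$ delayed by $1/j$. The argument is taken to be $0$ for $r\le1/j$. This defines $X^j$ successively on intervals of length $1/j$. Put $v^j=X^j-S(\cdot)x$.

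We claim that $(v^j)$ is tight in $L^1((0,T)\times D)$ for each $T$. The atoms of $N$ with $|z|>1$ contribute a finite sum of heat kernels. The number of terms and their coefficients are bounded by random variables that do not depend on $j$, so these sums are tight. As in Lemma \ref{moments}, the remainder $\tilde v^j$ satisfies
$$\E|\tilde v^j(t,y)-\tilde v^j(t',y')|^p\le C\,\|G_{t-\cdot}(y,\cdot)-G_{t'-\cdot}(y',\cdot)\|^p_{L^p((0,T)\times D)},$$
where $G_r=0$ for $r\le0$. These kernels are bounded in $L^{p'}$ for some $p'>p$. By Vitali's theorem they depend continuously in $L^p$ on $(t,y)\in[0,T]\times\bar D$. So $\tilde v^j$ is approximated in $L^p(\Omega\times(0,T)\times D)$, uniformly in $j$, by its averages on a fine grid. This proves the claim.

Regard $N$ as a point measure on $[0,\infty)\times\bar D\times([-\infty,\infty]\setminus\{0\})$, with the vague topology. Along a subsequence, Skorokhod's theorem gives copies $(N^j,v^j)$ which converge a.s.\ to some $(N,v)$. The part of $N^j$ after time $t$ is independent of the restriction of $(N^j,v^j)$ to $[0,t]$, and this property passes to the limit. So $N$ is Poisson for the augmented filtration generated by $(N,v)$. The bounded integrands $a^j$ of the stochastic integrals converge in $L^1(\Omega\times(0,T)\times D)$ to $a=\sigma(S(\cdot)x+v)$. The drifts converge in the same way.

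For $\rho>0$, let $a^j_\rho(r,y)$ be the average of $a^j$ over $(r-\rho,r)\times(B(y,\rho)\cap D)$, with $a^j=0$ at negative times. Define $a_\rho$ likewise. These fields are continuous and predictable. Since $a_\rho\to a$ in $L^1$, the field $a$ has a predictable version.

Fix $t$ and test the stochastic integral in \eqref{mild} against an eigenfunction. Replace the integrand by its average and keep only the jumps with $|z|>\rho$. The modified integrals converge in probability as $j\to\infty$, since the finitely many atoms involved converge and $a^j_\rho\to a_\rho$ uniformly in probability. The error of the modification tends to $0$ in probability as $\rho\to0$, uniformly in $j$. To see this, use second moments for $|z|\le1$, $q$-th moments for $|z|>1$, and $\sup_j\E\|a^j-a^j_\rho\|_{L^1}\to0$.

Hence $S(t)x+v(t)$ equals, for a.e.\ $t$, the right-hand side of \eqref{mild} formed with the limiting integrands. The c\`adl\`ag version of that right-hand side is a weak solution.

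\step{II Step. Approximation of an arbitrary solution.}
Let $X$ be any weak solution, possibly with random $X_0$. Enlarge the stochastic basis by attaching independent uniform marks to the atoms of $N$, and by adding an independent marked Poisson measure $\Pi$.

An atom $(r,y,z)$ of $N$ produces the jump $(r,y,\sigma(X_{r-}(y))z)$. Put this jump into $\mu^0$ if the mark is below $\sigma(X_{r-}(y))^{-\alpha}$, and into $\mu'$ otherwise. By the scaling of $\nu$, the measure $\mu^0$ has the deterministic intensity $\nu$. It is therefore a Poisson measure for the enlarged filtration \cite[Theorem II.4.8]{JS}. The measure $\mu'$ has intensity $(\sigma(X_{r-}(y))^\alpha-1)\nu$, and
$$X_t=S(t)X_0+\int_0^tS(t-r)b(X_r)\,dr+I_t[\mu^0]+I_t[\mu'].$$

By thinning $\Pi$, construct a measure $\mu''$ whose intensity is the restriction of $J_\eps(X_{r-}(y),\cdot)$ to $\{\pm\eps\}$. Then
$$Y^\eps_t=S(t)X_0+I_t[\mu^0]+\Sigma_t[1_{|z|>\eps}\mu'+\mu'']$$
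is admissible with intensity $J_\eps(X_{r-}(y),\cdot)$. The mean of the jumps in $\mu''$ equals the drift $b$, minus the compensator of $1_{|z|>\eps}\mu'$ when $\alpha>1$. Consequently
$$X_t-Y^\eps_t=I_t[1_{|z|\le\eps}\mu']-\tilde I_t[\mu''].$$
If $\alpha<1$, the first term differs from its compensated version by at most $C\eps^{1-\alpha}t$. If $\alpha\ge1$, the two coincide. The $p$-th moments of the intensities involved are at most $C(\eps^{p-\alpha}+\eps^{p-1})$. Lemma \ref{moments}(i) now gives
\begin{equation}\label{close}
\lim_{\eps\to0}\ \sup_{t\le1}\ \E\int_D|X_t(y)-Y_t^\eps(y)|^p\,dy=0.
\end{equation}

\step{III Step. Identification of the marginals.}
Let $\varphi$ be bounded and Lipschitz on $H$, and let $0<\tau<t\le1$. By Lemma \ref{compare}, \eqref{holder} and Theorem \ref{apriori},
$$|\E V_\eps(\tau,Y^\eps_{t-\tau})-\E V_\eps(t,X_0)|\le C\tau^{-\gamma}\|\varphi\|_0\,\E\int_0^t\!\int_D|X_r(y)-Y^\eps_r(y)|^\beta dy\,dr.$$
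By \eqref{close}, this tends to $0$ as $\eps\to0$.

Next, \eqref{repr}, \eqref{extra} and Lemma \ref{moments}(ii) give, uniformly in $\eps$ and $v$,
$$|V_\eps(\tau,v)-\varphi(S(\tau)v)|\le C_\varphi\tau^{q/2},\qquad \E|\varphi(X_t)-\varphi(S(\tau)X_{t-\tau})|\le C_\varphi\tau^{q/2}.$$
Also $Y^\eps_{t-\tau}\to X_{t-\tau}$ in probability in $H$. Letting first $\eps\to0$ and then $\tau\to0$, we conclude that
\begin{equation}\label{limit}
\E\,\varphi(X_t)=\lim_{\eps\to0}\E\,V_\eps(t,X_0).
\end{equation}

\step{IV Step. The Markov property.}
For $t\le1$, \eqref{limit} shows that all solutions starting from $x$ have the same law $P_t(x,\cdot)$ at time $t$. Moreover $P_t\varphi(x)=\lim_\eps V_\eps(t,x)$ for bounded Lipschitz $\varphi$. So $P_t$ is a Borel kernel.

Let $X$ be any solution, and let $\Gamma\in\F_{t_0}$ have positive probability. Under $\P(\cdot\,|\,\Gamma)$ the process $X_{t_0+\cdot}$ is again a weak solution. Thus \eqref{limit} and dominated convergence give
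$$\E[\varphi(X_{t_0+t})\,|\,\Gamma]=\E[P_t\varphi(X_{t_0})\,|\,\Gamma].$$
This proves the theorem for $t\le1$. The general case follows by iteration.
\end{proof}

\subsection{The strong Feller property}

\begin{theorem}\label{feller}
Assume Hypothesis \ref{hyp}. There are $C,\gamma',\iota>0$ such that
\begin{equation}\label{tv}
\|P_t(x+h,\cdot)-P_t(x,\cdot)\|_\var\le C\,(t\wedge1)^{-\gamma'}\|h\|^{\iota},\qquad x,h\in H,\quad t>0.
\end{equation}
In particular, $P_t$ is strong Feller. If $\alpha+\kappa\beta>1$, then for $h\in L^1(D)$ we also have
\begin{equation}\label{lip}
\|P_t(x+h,\cdot)-P_t(x,\cdot)\|_\var\le C\,(t\wedge1)^{-\gamma}\|h\|_{L^1}.
\end{equation}
\end{theorem}

\begin{proof}
By the semigroup property we may assume $t\le1$. Let $\varphi$ be Lipschitz with $\|\var\!\!\!\phantom{.}\|$ norm aside, that is, with $\|\varphi\|_0\le1$, and let $0<s\le t/2$. By \eqref{kolm} and Theorem \ref{apriori},
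$$\|V_\eps(t)-R_sV_\eps(t-s)\|_0\le\int_{t-s}^t\|\mathcal B_\eps V_\eps(r)\|_0\,dr\le Cs\,t^{-\gamma}.$$
Put $\gamma_1=\vartheta+k/2$. Using Proposition \ref{ou}(i) and letting $\eps\to0$, we get
$$|P_t\varphi(x+h)-P_t\varphi(x)|\le C\big(s^{-\gamma_1}\|h\|+s\,t^{-\gamma}\big).$$
For $0<\|h\|\le1$ choose $s=(t/2)\|h\|^\iota$, with $\iota=1/(1+\gamma_1)$. For $\|h\|>1$ there is nothing to prove. The total variation norm is the supremum over the functions $\varphi$ considered, so \eqref{tv} follows with $\gamma'=\max(\gamma,\gamma_1)$.

If $\theta_1>1$, the last part of Theorem \ref{apriori} gives \eqref{lip} for $h=z\delta_y$, with $|z|$ in place of $\|h\|_{L^1}$. The triangle inequality extends this to finite combinations of Dirac masses. By \eqref{tv} it then extends to $h\in L^1(D)$.
\end{proof}

\subsection{Irreducibility and ergodicity}

\begin{theorem}\label{mixing}
Assume Hypothesis \ref{hyp}. There is a unique invariant probability measure $\mu_*$, and for some $c,C>0$
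$$\|P_t(x,\cdot)-\mu_*\|_\var\le Ce^{-ct}(1+\|x\|^q),\qquad x\in H,\quad t\ge0.$$
If $c_+c_->0$, then $P_t(x,O)>0$ for all $t>0$, $x\in H$ and nonempty open $O\subset H$.
\end{theorem}

\begin{proof}
Let $\rho>0$. By \eqref{extra} there is $\tau(\rho)\in(0,1]$ such that, for $\tau\le\tau(\rho)$, we have $\|X_\tau^{\eps,x}-S(\tau)x-U_\tau\|\le\rho$ with conditional probability at least $1/2$ given $\mu^0$. By \eqref{limit}, $X_\tau^{\eps,x}$ converges in law to $P_\tau(x,\cdot)$. So, for closed balls,
\begin{equation}\label{ball}
P_\tau(x,\bar B(a,2\rho))\ge\tfrac12\,\P(\|S(\tau)x+U_\tau-a\|<\rho),\qquad x,a\in H.
\end{equation}
If $c_+c_->0$, the right-hand side is positive by Proposition \ref{ou}(ii). Conditioning at time $t-\tau$ gives irreducibility.

We turn to ergodicity. By \eqref{tv}, fix $\rho$ so that $\|P_1(v,\cdot)-P_1(v',\cdot)\|_\var\le1$ whenever $\|v-v'\|\le4\rho$. Let $\tau=\tau(\rho)$ and consider
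$$(v,v')\mapsto\sup_{a\in H}\ \min\big\{\P(\|v+U_\tau-a\|<\rho),\ \P(\|v'+U_\tau-a\|<\rho)\big\}.$$
This function is lower semicontinuous. It is positive, by Proposition \ref{ou}(ii) and the density of $\mathcal C-\mathcal C$. So it is bounded below on compact sets.

Since $S(\tau)$ is compact, \eqref{ball} gives, for each $R$, a number $p_R>0$ with the following property. If $\|x\|,\|x'\|\le R$, some closed ball of radius $2\rho$ has mass at least $p_R$ under both $P_\tau(x,\cdot)$ and $P_\tau(x',\cdot)$. By the choice of $\rho$,
\begin{equation}\label{small}
\|P_{\tau+1}(x,\cdot)-P_{\tau+1}(x',\cdot)\|_\var\le2-p_R,\qquad \|x\|,\|x'\|\le R.
\end{equation}

Let $\mathcal W(x)=\|x\|^q$. Lemma \ref{moments}(ii) gives $P_t\mathcal W\le e^{-qt}\mathcal W+C$ for $t\le1$. By iteration the same holds for all $t$, with a larger $C$. Harris' theorem, in the form of \cite[Theorem 1.5]{HMS}, states that such a Lyapunov bound, together with \eqref{small} on every level set of $\mathcal W$, implies the existence of a unique invariant measure and the stated convergence.
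\end{proof}

\subsection{Sharpness of the exponent}

\begin{theorem}\label{sharp}
Let $\alpha<1$, $c_-=0$, $\sigma\equiv1$ and $0<\beta<(1-\alpha)/\kappa$. Let $b(a)=-\min((a^-)^\beta,1)$, where $a^-=\max(-a,0)$. Then \eqref{spde} with $x=0$ has two solutions with different laws.
\end{theorem}

\begin{proof}
The process $U=I[N]$ is nonnegative, so it is a solution. We look for a second solution of the form $U-u$. With $f(a)=\min((a^+)^\beta,1)$, the equation for $u$ is
$$u_t=\int_0^tS(t-r)f(u_r-U_r)\,dr.$$
Start from $u^0(t,y)=t$, and define $u^{i+1}$ by inserting $u^i$ in the right-hand side. As $f$ is nondecreasing, continuous and bounded by $1$, the sequence decreases to an adapted solution $u\ge0$. It remains to bound $u$ from below.

Let $\lambda=1/(1-\beta)$. The assumption on $\beta$ is equivalent to
$$1+d/2-\alpha d/2>\alpha\lambda.$$
Let $y_0$ be the centre of $D$, and let $Q_j=[4^{-j},2\cdot4^{-j}]\times B(y_0,2^{-j})$ for $j\ge1$. Fix $c_1\in(0,1]$, to be chosen below. The variable $U_t(y)$ is stable, so by \eqref{weighted}
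$$\P(U_t(y)>a)\le Ca^{-\alpha}t^{1+d/2-\alpha d/2}.$$
For $(t,y)\in Q_j$ and $a=\frac{c_1}24^{-j\lambda}$, this bound decays geometrically in $j$. By Markov's inequality and the Borel--Cantelli lemma, there is a random $j_0<\infty$ such that
\begin{equation}\label{good}
U\le\tfrac{c_1}2\,4^{-j\lambda}\quad\mbox{on at least half of the measure of }Q_j,\qquad j\ge j_0.
\end{equation}

We claim that $u^i\ge c_14^{-j\lambda}$ on $Q_j$, for all $j\ge j_0$ and all $i$. This is clear for $i=0$. Suppose that it holds for $i$. For $(t,y)\in Q_j$ and $(r,y')\in Q_{j+1}$ we have $G_{t-r}(y,y')\ge c\,2^{jd}$, by comparison with the Dirichlet kernel of $B(y_0,2^{1-j})$ and scaling. Using \eqref{good} on $Q_{j+1}$ and $1+\beta\lambda=\lambda$, we get
$$u^{i+1}(t,y)\ge c\,4^{-j}\big(\tfrac{c_1}2\,4^{-(j+1)\lambda}\big)^\beta=c_2\,c_1^\beta\,4^{-j\lambda},$$
where $c_2>0$ does not depend on $c_1$. The claim follows once $c_1^{1-\beta}\le c_2$.

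The same bound holds for the limit $u$. By \eqref{good}, the solution $U-u$ is a.s.\ negative on a space-time set of positive measure, whereas $U\ge0$.
\end{proof}

The example shows that the threshold in \eqref{cond} is optimal as a condition on $b$, in the class of noises considered. We leave open the critical case $\beta=(1-\alpha)/\kappa$. We also do not know whether, for $\alpha<1$ and $b\not\equiv0$, the coefficient $\sigma$ may be rougher than $b$.

\end{document}
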